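\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Leb}{\mathcal{L}^n}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\rest}{\mathbin{\llcorner}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Exc}{Exc}

\title{The singular set of mass-minimizing rectifiable sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
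Consider a bundle $B$ with compact fiber over a closed oriented
$n$-manifold $M$, with a smooth Riemannian metric on $B$. For Sasaki
metrics, a theorem of Johnson and Smith provides, in each homology class of
sections, one mass-minimizing rectifiable section which is $C^1$ over an
open dense set. We treat all minimizers, as well as limits of minimizing
sequences, and we estimate the singular set.
\begin{thm*}
Every mass-minimizing rectifiable section of $B$, and every limit of a
volume-minimizing sequence of smooth sections, is the graph of a smooth
minimal section outside a closed set $\Sigma\subset M$ whose
$r$-neighborhood has volume at most $C|\log r|^{-\theta}$, where
$\theta=\theta(n)>0$.
\end{thm*}
The $C^1$ version of this theorem holds for metrics with a logarithmic
modulus of continuity. In that class the estimate is optimal, except for the
value of $\theta$.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification:}
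49Q15, 49Q20, 49N60, 53C38, 53C42.

\section*{Introduction}

Gluck and Ziller \cite{GZ} proposed measuring a unit vector field by the
volume of its image in the unit tangent bundle. The same definition applies
to sections of any bundle $\pi:B\to M$ with a metric on its total space. A
volume-minimizing sequence of sections need not converge to a section. Its
limit is a \emph{rectifiable section}, an integral cycle which may contain
vertical pieces but never folds back over the base. For a trivial vector
bundle these are the Cartesian currents of Giaquinta, Modica and Sou\v{c}ek
\cite{GMS}. They arise in the Dirichlet problem for the minimal surface
system, which by Lawson and Osserman \cite{LO} may have no Lipschitz
solution.

The main theorem of Johnson and Smith \cite{JS} states that, for a Sasaki
metric, each homology class of sections contains a minimizer which is a
$C^1$ graph over an open dense subset of $M$. That minimizer is obtained as a
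limit of solutions of penalized problems, and the last proposition of
\cite{JS} asserts that its exceptional set has measure zero. Other
minimizers are not covered, nor are limits of minimizing sequences of smooth
sections, and no estimate is given.

More recently, Mooney and Savin \cite{MS} constructed a minimizing Cartesian
current with a vertical piece which projects onto a hypersurface and is not
minimal. So the regularity theories of area-minimizing currents
\cite{Almgren} and of stationary varifolds \cite{Allard} do not apply, and
the classical monotonicity formula is not available. Neither does the theory
of $BV$ minimizers \cite{GK} apply, since in higher codimension the area
integrand does not have linear growth in the gradient. Mooney and Savin ask
for general regularity results for minimizing Cartesian currents, and for a
description of the limits of minimizing sequences of Lipschitz graphs. We
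prove partial regularity for both; see Corollary~\ref{cor:dirichlet}.

The difficulty is that the usual comparison surfaces, cones and
isoperimetric fillings, are not sections. Our main tool is a deformation
theorem, in the spirit of Federer and Fleming \cite[4.2.9]{GMT}, in which
every map carries fibers to fibers. As in White's version \cite{White}, we
average over translations of a grid. Here the translations vary from place
to place. They are joined by an implicit equation and selected by the
Lov\'asz local lemma. All of our competitors are images of the given current
under fiber-preserving maps, so one argument serves for homology classes,
homotopy classes and boundary value problems.

With this tool we prove decay of the excess by comparison with harmonic
functions, on the pattern of \cite{Bombieri,SS,DS}, with constants
polynomial in the slope of the reference plane. A scale at which the decay
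can start is found with Dorronsoro's theorem \cite{Dor}. That use of
Dorronsoro's theorem, and the passage to porosity, are due to Kristensen and
Mingione \cite{KM} in the case of quasiconvex integrals; see also
\cite{DKMS}. No result of \cite{JS} is used.

Call a metric $g$ \emph{log-continuous} if, in smooth charts,
$|g(z)-g(z')|\le C\,|\log|z-z'||^{-3}$ for $|z-z'|\le1/2$. Every H\"older
continuous metric has this property. Our main result is as follows.

\begin{main}\label{thm:main}
Let $B$ be a smooth bundle with closed fiber over a closed oriented
$n$-manifold $M$, and give $B$ any log-continuous Riemannian metric. Let $T$
be either
\begin{enumerate}
\item[(a)] any minimizer of mass among the rectifiable sections, or among
the strongly rectifiable sections, in a homology class; or
\item[(b)] the weak limit of any volume-minimizing sequence of smooth
sections in a homotopy class, or in a union of homotopy classes.
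\end{enumerate}
Then $T$ is the graph of a $C^1$ section over the complement of a closed set
$\Sigma\subset M$ with
\begin{equation}\label{eq:main}
\operatorname{vol}\{x\in M:\dist(x,\Sigma)<r\}\le C\,|\log r|^{-\theta},
\qquad 0<r\le 1/2 .
\end{equation}
Here $\theta>0$ depends only on $n$, and $C$ only on the bundle, the metrics
and a bound for the infimum of the mass. In case (b), along a subsequence, no
volume is lost over $M\setminus\Sigma$. If the metric is smooth, the section
is smooth and minimal. If the bundle and the metric are real-analytic, so is
the section.
\end{main}

The second theorem limits the possible improvements of \eqref{eq:main}.

\begin{main}\label{thm:examples}
Let $n\ge2$. In each case below there are a torus bundle over $T^n$, a metric
of the stated kind, and a homology class containing smooth sections, such
that the singular set $\Sigma$ of every mass-minimizing rectifiable section
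in the class has the stated property.
\begin{enumerate}
\item[(a)] For a log-continuous product metric, $\Sigma$ has Hausdorff
dimension $n$, and its $r$-neighborhood has volume at least
$c\,|\log r|^{-2}$.
\item[(b)] For a Sasaki metric of class $C^m$, where $1\le m<\infty$ is
arbitrary, $\Sigma$ has Hausdorff dimension at least $n-1+1/(m+3)$.
\item[(c)] For a $C^\infty$ Sasaki metric, $\Sigma$ is not $\sigma$-finite
for $\mathcal H^{n-1}$.
\end{enumerate}
\end{main}

Thus, in the generality of Theorem~\ref{thm:main}, only the exponent $\theta$
can be improved. The bound $\dim\Sigma\le n-1$ suggested by the discussion in
\cite{MS} fails in every class of finite smoothness. For $C^\infty$ metrics we
do not decide whether that bound holds, or even whether $\dim\Sigma<n$. We
obtain dimension less than $n$ only for the singular points whose mass ratios
obey a fixed bound (Corollary~\ref{cor:porous}).

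\section{Definitions}

Distances and volumes in $M$ refer to a fixed smooth metric, with volume form
$dV$. The fiber of $B$ is denoted by $F$. The first definition is that of
\cite{JS}.

\begin{defn}
A \emph{rectifiable section} is an integer-multiplicity rectifiable
$n$-current $T$ in $B$, of finite mass, such that $\partial T=0$,
$\pi_\#T=[M]$, and $T(\varphi\,\pi^*dV)\ge0$ for all $\varphi\ge0$. It is
\emph{strongly rectifiable} if it belongs to the smallest sequentially weakly
closed set of currents containing the graphs of $C^1$ sections.
\end{defn}

The three conditions pass to weak limits. By the Federer--Fleming compactness
theorem, minimizers therefore exist in each homology class of sections.

\begin{defn}
A \emph{fibered deformation} is a Lipschitz map $\Phi:B\to B$ joined to the
identity by a homotopy which covers an isotopy of smooth diffeomorphisms of
$M$. A class of rectifiable sections is \emph{invariant} if it is preserved
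by $\Phi_\#$ for every fibered deformation $\Phi$.
\end{defn}

The classes in Theorem~\ref{thm:main}(a) are invariant. For smooth $\Phi$
this follows from the definitions. A Lipschitz $\Phi$ is a uniform limit of
smooth ones with bounded Lipschitz constants, and the images of $T$ then
converge weakly. The graphs of the Lipschitz sections in a union of homotopy
classes also form an invariant class. Smooth and Lipschitz sections give the
same infimum of volume, so this covers Theorem~\ref{thm:main}(b).

\begin{defn}\label{def:sing}
A sequence $T_j$ of rectifiable sections \emph{converges} if $T_j$ tends
weakly to a current $T$ and the mass measures $\|T_j\|_g$ have a weak limit.
A point of the base is \emph{regular} if it has a neighborhood over which $T$
is the graph of a $C^1$ section and $\|T_j\|_g\to\|T\|_g$. The other points
form the closed \emph{singular set} $\Sigma$. A single current is regarded as
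a constant sequence.
\end{defn}

Every minimizing sequence has a convergent subsequence, and passing to a
further subsequence does not change $\Sigma$.

For the local theory put $U_r=B(0,r)\subset\R^n$, and write $z=(x,y)$ for
points of $U_4\times\R^k$. Rectifiable sections over $U_4$ are defined as
above, and are always assumed to have bounded support. A \emph{local
deformation} is a Lipschitz map $\Phi(x,y)=(\phi(x),\psi(x,y))$, equal to the
identity for $x$ outside a compact subset of $U_4$, where $\phi$ is a smooth
diffeomorphism isotopic to the identity with compact support.

Mass $\M$, the measure $\|S\|$ and the unit orienting $n$-vector $\vec S$ are
Euclidean unless a metric is indicated. Lebesgue measure is $\Leb$ or
$|\cdot|$. For an $n$-vector $\xi$, let $\xi_0$ be its component along
$\e=e_1\wedge\dots\wedge e_n$. For a linear map $P:\R^n\to\R^k$ let
$\xi(P)=(e_1,Pe_1)\wedge\dots\wedge(e_n,Pe_n)$. The projected mass and the
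\emph{excess measure} of $S$ are
\[
\mu_S=\pi_\#\|S\|,\qquad e_S=\mu_S-\Leb=\pi_\#\big((1-\vec S_0)\|S\|\big).
\]
For a Lipschitz map $f$ we use the shear $s_f(x,y)=(x,y-f(x))$, and we write
$S^f=(s_f)_\#S$. This is again a rectifiable section.

The next two lemmas are standard; see \cite{GMS} and \cite[\S6.6.2]{EG}.

\begin{lem}\label{lem:carrier}
A rectifiable section $S$ over $U_4$ has a \emph{carrier}
$u\in BV(U_4,\R^k)$, with $S(\varphi\,dx)=\int\varphi(x,u(x))\,dx$. For Borel
sets $G\subset U_4$,
\[
|G|^2+|Du|(G)^2\le\mu_S(G)^2,\qquad |Du|(G)\le\|S\|(G\times\{y\ne0\}).
\]
If $u$ agrees almost everywhere on $G$ with a Lipschitz map $f$, and
$\mu_S\rest G$ is absolutely continuous, then $S$ is the graph of $f$ over $G$.
\end{lem}

\begin{proof}
By the area formula, the set where $\vec S_0=0$ projects to a null set. Over
almost every $x$ the multiplicities all count positively and add up to one.
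So, off a null set of the base, $S$ is a graph of multiplicity one. This gives
$u$ and the last assertion. Testing $\partial S=0$ with
$\varphi(x)y_\alpha\widehat{dx_i}$ identifies $\pm D_iu_\alpha$ with the
projection of the $dy_\alpha\wedge\widehat{dx_i}$ component of $S$. These
components vanish $\|S\|$-almost everywhere on $\{y=0\}$, and both
inequalities follow.
\end{proof}

\begin{lem}\label{lem:lip}
Let $u\in BV(U_4,\R^k)$ and $X\subset U_3$. Suppose that $|Du|(U_4)\le t$, and
that $|Du|(B(x,s))\le ts^n$ for $x\in X$ and $s\le1$. Then there is a
$Ct$-Lipschitz map $f$ on $\R^n$, constant outside $U_5$, with
\[
\int_{B(x,s)}|u-f|\le Cts^{n+1}\qquad(x\in X,\ s\le1).
\]
In particular $u=f$ almost everywhere on $X$.
\end{lem}

\begin{proof}
By Poincar\'e's inequality on dyadic balls, the averages of $u$ at $x\in X$
converge to a value $f(x)$ with $\int_{B(x,s)}|u-f(x)|\le Cts^{n+1}$.
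Comparing overlapping balls, or using $U_4$ for distant points, shows that $f$
is $Ct$-Lipschitz on $X$. Extend it and cut it off.
\end{proof}

\section{Reduction to coordinates}

Theorem~\ref{thm:main} will follow from a local statement, whose proof is
completed in Section~\ref{sec:size}.

\begin{thm}\label{thm:local}
Let $g$ be a metric on $U_4\times\R^k$ with $K_0^{-1}\le g\le K_0$ and
\[
|g(z)-g(z')|\le K_0\,|\log|z-z'||^{-3}\qquad(|z-z'|\le1/2).
\]
Let $S_j$ be a convergent sequence of rectifiable sections over $U_4$,
supported in a fixed bounded set, with $\M(S_j)\le K_0$. Suppose that there
are $\epsilon_j\to0$ such that
\begin{equation}\label{eq:min}
\M_g(S_j)\le\M_g(\Phi_\#S_j)+\epsilon_j
\end{equation}
for all local deformations with $\sup|\Phi-\id|\le1/K_0$. Then
\[
|\{x\in U_1:\dist(x,\Sigma)<r\}|\le C(n,k,K_0)\,|\log r|^{-\theta(n)},
\qquad 0<r\le1/2.
\]
If $g$ is smooth, the limit is a smooth minimal graph over
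$U_4\setminus\Sigma$.
\end{thm}

\begin{prop}\label{prop:reduction}
Theorem~\ref{thm:local} implies the conclusions of Theorem~\ref{thm:main} for
every convergent minimizing sequence in an invariant class.
\end{prop}

\begin{proof}
Trivialize $B$ over a coordinate ball $U_5$. Embed $F$ in some $\R^k$, and let
$\Pi$ be the nearest-point retraction of a tubular neighborhood. Near
$U_4\times F$ use the metric
\[
(\id\times\Pi)^*g+|d(y-\Pi y)|^2,
\]
and join it to the Euclidean metric farther out. It induces $g$ on
$U_4\times F$, and near that set $\id\times\Pi$ does not increase mass.

If $\Phi=(\phi,\psi)$ is a local deformation with small displacement, then
$(\id\times\Pi)\circ\Phi$ extends by the identity to a fibered deformation of
$B$. The required homotopy is $(\phi_t(x),\Pi(y+t(\psi-y)))$, where $\phi_t$
is the isotopy from $\id$ to $\phi$. Hence a minimizing sequence satisfies
\eqref{eq:min}, for a suitable $K_0$. Finitely many of the balls $U_1$ cover
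$M$, which gives \eqref{eq:main}. A minimal graph lying in $U_4\times F$ is
minimal in $B$, and it is analytic when the data are \cite{Morrey}.
\end{proof}

\section{Grid deformations}\label{sec:grid}

In this section and the next, $S$ is any rectifiable section over $U_4$, with
carrier $v$. No minimality is assumed, and constants depend only on $n$ and
$k$. Fix $1\le\rho\le2$ and $0<\ell<1/(40n)$. Put
\[
\sigma=\|S\|\rest(U_\rho\times\{y\ne0\}),\qquad\nu=\pi_\#\sigma,\qquad
R=U_\rho\setminus U_{\rho-4n\ell}.
\]

Tile $\R^n$ by half-open cubes $Q$ of side $\ell$. Two cubes, possibly equal,
are \emph{neighbors} if their closures meet. Let $\{\zeta_Q\}$ be a smooth
partition of unity with $|D\zeta_Q|\le C/\ell$, where $\zeta_Q$ is supported
in the open concentric cube of side $2\ell$. Call $Q$ \emph{active} if the
closure of that larger cube lies in $U_\rho$, and \emph{inner} if all of its
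neighbors are active. If $Q$ is not inner, then $Q\cap U_\rho\subset R$.
Within distance $\ell/2$ of $Q$, only the functions $\zeta_{Q'}$ of its
neighbors are nonzero.

The first deformation confines almost all of the mass off the plane
$\{y=0\}$ to a controlled number of small cubes over each $Q$.

\begin{lem}\label{lem:grid}
For each $\epsilon>0$ there is a smooth family $\Psi^t$, $0\le t\le1$, of
local deformations with $\Psi^0=\id$. They preserve $\{y=0\}$, equal the
identity off $U_\rho\times\R^k$, and satisfy $|\Psi^t-\id|\le\ell/4$ and
$|\partial_t\Psi^t|\le\ell$. If $J^t$ is the Jacobian of $\Psi^t$ along $S$
and $\phi$ is the base map of $\Psi^1$, then:
\begin{enumerate}
\item[(1)] $\int_{Q\times\R^k}J^t\,d\sigma\le C\nu(Q)$ for all $Q$ and $t$.
\item[(2)] $|\phi(Q\cap\{|v|>\ell\})|\le C\,|Q\cap\{|v|>\ell\}|$ for inner $Q$.
\item[(3)] For each inner $Q$ there is a union $O_Q\subset\R^k$ of at most
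$C\nu(Q)/\ell^n$ cubes of side $\ell$ such that
\[
\sum_{Q\ \mathrm{inner}}\int_{Q\times(\R^k\setminus O_Q)}J^1\,d\sigma
\le\epsilon.
\]
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The maps.} Let $\lambda=c\ell$, where $c=c(n,k)$ is small. Choose smooth
positive $\lambda$-periodic functions $p_\delta$ on $\R$, of mean value one,
which concentrate on $\lambda\Z$ as $\delta\to0$. To each active $Q$ attach a
parameter $a_Q\in(\R/\lambda\Z)^{n+k}$, and define a map $\chi_Q$ of
$\R^{n+k}$ by
\[
\chi_Q(z)_i=\int_0^{z_i}p_\delta(s-a_{Q,i})\,ds .
\]
It moves each coordinate by at most $\lambda$. For the other cubes put
$\chi_Q=\id$. Define $w=\Psi^t(z)$ by the equation
\begin{equation}\label{eq:implicit}
w=z+t\sum_Q\zeta_Q(\pi w)\,(\chi_Q(z)-z).
\end{equation}
For small $c$ the right side is a $\frac12$-contraction in $w$. So $\Psi^t(z)$
is smooth in $(t,z)$ and satisfies the two displacement bounds. Its base
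component depends only on $x$. It preserves $\{y=0\}$, and it is the identity
for $x$ outside a compact subset of $U_\rho$.

Differentiating \eqref{eq:implicit} gives
\begin{equation}\label{eq:DPsi}
D\Psi^t=(I-\Xi)^{-1}\operatorname{diag}(d_1,\dots,d_{n+k}),\qquad
d_i=1-t+t\sum_Q\zeta_Q(\pi w)\,\partial_i\chi_Q(z)_i>0,
\end{equation}
where $\|\Xi\|\le\frac12$. The same formula holds for the base map. That map
is therefore a proper local diffeomorphism of $\R^n$, hence a diffeomorphism.
Thus $\Psi^t$ is a local deformation.

\emph{The Jacobians.} A \emph{label} $\mathfrak m$ for $Q$ consists of a set
$I$ of $n$ coordinate indices, together with a choice, for each $i\in I$, of
either the function $1$ or a function $p_\delta(z_i-a_{Q',i})$, where $Q'$ is
an active neighbor of $Q$. Let $p_{\mathfrak m}$ be the product of the $n$
chosen functions. The label is \emph{full} if $1$ is never chosen. Each cube
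has at most $C$ labels. By \eqref{eq:DPsi}, over $Q$,
\begin{equation}\label{eq:J}
J^t\le2^n\sum_I|\vec S_I|\prod_{i\in I}d_i
\le2^n\sum_{\mathfrak m}p_{\mathfrak m}|\vec S_I|.
\end{equation}
If $Q$ is inner and $t=1$, only the full labels are needed in this sum.

For a Borel set $W\subset Q\times\R^k$ the area formula gives
\[
Y^\delta_{\mathfrak m}(W):=\int_Wp_{\mathfrak m}|\vec S_I|\,d\sigma
=\int_{\R^I}p_{\mathfrak m}\,\mathfrak n_{I,W}\,dz_I .
\]
Here $\mathfrak n_{I,W}$ is an integrable function with nonnegative integer
values, which counts with multiplicity the preimages under projection to
$\R^I$.

Now choose all the $a_{Q,i}$ independently and uniformly. Then
$Y^\delta_{\mathfrak m}(W)$ has expectation $\int_W|\vec S_I|\,d\sigma$. As a
function of the parameters occurring in $\mathfrak m$, it is the convolution
on a torus of an approximate identity with a fixed integrable function
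$Y_{\mathfrak m}(W)$. Up to a power of $\lambda$, that function is obtained by
integrating $\mathfrak n_{I,W}$ in the variables for which $1$ was chosen and
periodizing in the others. Thus
$Y^\delta_{\mathfrak m}(W)\to Y_{\mathfrak m}(W)$ in $L^1$. For a full label,
with parameters $a=(a_i)_{i\in I}$,
\begin{equation}\label{eq:integer}
Y_{\mathfrak m}(W)=\lambda^n\sum_{b\in\Z^I}\mathfrak n_{I,W}(a+\lambda b)
\in\lambda^n\Z .
\end{equation}
We use only the sets $Q\times\R^k$, $Q\times\{|y|>\ell\}$ and
$Q\times\widetilde Q$, where $\widetilde Q$ runs over a tiling of $\R^k$ by
cubes of side $\ell$. Finitely many of these have positive measure $\sigma$.
So, along a sequence $\delta\to0$, all the convergences hold almost surely.

\emph{The choice of parameters.} Say that $Q$ \emph{fails} if, for some label,
one of $Y_{\mathfrak m}(Q\times\R^k)$ and
$Y_{\mathfrak m}(Q\times\{|y|>\ell\})$ exceeds $C_1$ times its expectation.
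This has probability at most $C/C_1$. The event depends only on the parameters
of the neighbors of $Q$, so it is independent of the family of all but $5^n$
of these events. The Lov\'asz local lemma \cite[Ch.~5]{AS} states that
finitely many events of probability at most $p$, each independent of the
family of all but $d$ of the others, are all avoided with positive probability
if $ep(d+1)\le1$. Hence, for a large $C_1=C_1(n,k)$, we can fix parameters for
which no cube fails and all the convergences hold.

For small $\delta$ in the sequence, the corresponding quantities
$Y^\delta_{\mathfrak m}$ are then at most $2C_1$ times their expectations. (If
an expectation is zero, the quantity vanishes identically.) With \eqref{eq:J}
this proves (1). For (2), use $\det D\phi\le2^nd_1\cdots d_n$ and the labels
with $I=\{1,\dots,n\}$. For these,
\[
Y^\delta_{\mathfrak m}(Q\times\{|y|>\ell\})
=\int_{Q\cap\{|v|>\ell\}}p_{\mathfrak m}\,dx .
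\]
Finally, let $O_Q$ be the union of the $\widetilde Q$ for which
$Y_{\mathfrak m}(Q\times\widetilde Q)\ne0$ for some full label. By
\eqref{eq:integer} and additivity in $W$, there are at most
$C\nu(Q)/\lambda^n$ of them. For every other $\widetilde Q$ we have
$\int_{Q\times\widetilde Q}J^1d\sigma\to0$ as $\delta\to0$. This proves (3).
\end{proof}

\section{Collapsing the fibers}

We next collapse the sets $O_Q$ by a vertical map. Given $L\ge1$, call $Q$
\emph{heavy} if $\nu(Q)>L\ell^n$, and let $H$ be the union of the heavy cubes.
Put
\begin{equation}\label{eq:err}
\Err=\nu(R)+\nu(H)+|U_\rho\cap\{|v|>\ell\}|+\ell\,\nu(U_\rho).
\end{equation}

\begin{prop}[Deformation theorem for sections]\label{prop:deform}
For each $\epsilon>0$ there is a local deformation $\Phi$, equal to the
identity off $U_\rho\times\R^k$ and with $|\Phi-\id|\le CL\ell$, such that
\[
(\Phi_\#S)\rest(U_\rho\times\R^k)=[U_\rho\times\{0\}]+S',\qquad
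\Phi_\#S-S=\partial\Delta,
\]
where $\Delta$ has compact support in $U_4\times\R^k$ and
\[
\M(S')+\M(\Delta)\le CL^{n+1}(\Err+\epsilon).
\]
\end{prop}

\begin{proof}
Take $\Psi^t$ and $O_Q$ from Lemma~\ref{lem:grid}. Call a cube \emph{light} if
it is inner and not heavy. For active $Q'$, let $\Omega_{Q'}\subset\R$ be the
union of $(-2\ell,2\ell)$ with the open $\ell$-neighborhoods of all the
coordinate projections of $O_Q$, for all light neighbors $Q$ of $Q'$. Then
$|\Omega_{Q'}|\le CL\ell$. Define
\[
b_{Q'}(y)_\alpha=\int_0^{y_\alpha}\mathbf 1_{\R\setminus\Omega_{Q'}}(s)\,ds,
\]
and put $b_{Q'}=\id$ if $Q'$ is not active. The maps
\[
\Theta^t(x,y)=\Big(x,\ y+t\sum_{Q'}\zeta_{Q'}(x)\,(b_{Q'}(y)-y)\Big),
\qquad 0\le t\le1,
\]
are $CL$-Lipschitz, move points by at most $CL\ell$, and fix $\{y=0\}$. Set
$\Phi=\Theta^1\circ\Psi^1$.

We estimate the mass of $\Phi_\#S$ in $U_\rho\times\{y\ne0\}$. Only the part
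of $S$ measured by $\sigma$ contributes. By Lemma~\ref{lem:grid}(1), the cubes
which are not light contribute at most $CL^n(\nu(R)+\nu(H))$. By
Lemma~\ref{lem:grid}(3), the sets $Q\times(\R^k\setminus O_Q)$ with $Q$ light
contribute at most $CL^n\epsilon$ in all.

Let $Q$ be light. Then $\Phi$ maps $Q\times\{|y|\le\ell\}$ into $\{y=0\}$.
Near each point of $\Psi^1(Q\times O_Q)$, the map $\Theta^1$ is a smooth
function of $x$ alone. So on $Q\times O_Q$ the Jacobian of $\Phi$ along $S$ is
at most $CL^n(\det D\phi)\,\vec S_0$. By Lemma~\ref{lem:grid}(2), the
remaining contribution from $Q$ is at most $CL^n|Q\cap\{|v|>\ell\}|$.

Thus the mass in question is at most $CL^n(\Err+\epsilon)$. Since $\Phi_\#S$
is a rectifiable section, its part in $\{y=0\}$ has multiplicity one, and it
misses a subset of $U_\rho$ whose measure is at most that same mass. This
bounds $\M(S')$.

Let $\Delta$ be the current swept out by $S$ under $\Psi^t$, and then under
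$\Theta^t\circ\Psi^1$. The part of $S$ outside the cylinder does not move, and
the part in $\{y=0\}$ stays in that $n$-plane, so neither contributes. By
Lemma~\ref{lem:grid}(1) the rest sweeps out mass at most
$C\ell\,\nu(U_\rho)+CL\ell\cdot L^n\nu(U_\rho)$. The homotopy formula
\cite[4.1.9]{GMT} finishes the proof.
\end{proof}

\section{Comparison with graphs}

\begin{defn}
Let $K\ge2$ and $0<\kappa\le1$. A rectifiable section $S$ over $U_4$, together
with a continuous metric $g$, has \emph{type} $(K,\kappa)$ if
\begin{enumerate}
\item[(1)] $K^{-1}\le g\le K$ and $\M(S)\le K$;
\item[(2)] $|g(z)-g(z')|\le\kappa$ whenever $|z-z'|\le10$;
\item[(3)] $\M_g(S)\le\M_g(\Phi_\#S)+\kappa$ for all local deformations with
$\sup|\Phi-\id|\le10$.
\end{enumerate}
\end{defn}

The dependence of the constants on $K$ will matter. We write $a\ll b$ for
$a\le CK^Nb$, where $C=C(n,k)$ and $N=N(n)$, and we write $a=O(b)$ for
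$|a|\ll b$. A quantity is \emph{sufficiently small} if it is at most
$(CK^N)^{-1}$ for suitable such $C$ and $N$.

Let $g_0=g(0)$, regarded as a constant metric, and let
$\omega(\xi)=\langle\xi,\e\rangle_{g_0}/|\e|_{g_0}$. For a Euclidean unit
$n$-vector $\xi$,
\begin{equation}\label{eq:tilt}
|\xi|_{g_0}-\omega(\xi)
=\frac{|\xi|_{g_0}}2
\left|\frac{\xi}{|\xi|_{g_0}}-\frac{\e}{|\e|_{g_0}}\right|_{g_0}^2
\gg|\xi-\e|^2=2(1-\xi_0).
\end{equation}
Put $\W(P)=|\xi(P)|_{g_0}-\omega(\xi(P))\ge0$. Expanding the middle expression
in \eqref{eq:tilt} gives, for $|P|\le1$,
\begin{equation}\label{eq:q}
\W(P)=q(P)+O(|P|^3),\qquad
q(P)=\tfrac12|\e|_{g_0}\sum_{i,j}a^{ij}
\big\langle(0,Pe_i)^\perp,(0,Pe_j)^\perp\big\rangle_{g_0}.
\end{equation}
Here $(a^{ij})$ is the inverse of the restriction of $g_0$ to
$\R^n\times\{0\}$, and $\perp$ is the component $g_0$-normal to that plane.
Thus $|P|^2\ll q(P)\ll|P|^2$. A map is critical for $\int q(Dh)$ exactly when
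each of its components solves $\sum a^{ij}\partial_i\partial_jh=0$.

\begin{prop}\label{prop:compare}
Let $(S,g)$ have type $(K,\kappa)$, and let $u$ be the carrier of $S$. Let
$1\le\rho\le2$, and let $\ell$ be sufficiently small. Let $f,h:U_4\to\R^k$ be
$1$-Lipschitz, bounded by $1$, and equal outside $U_\rho$. Define $\Err$ by
\eqref{eq:err}, with
\[
L=K,\qquad v=u-f,\qquad
\nu=\pi_\#\big(\|S\|\rest\{x\in U_\rho,\ y\ne f(x)\}\big).
\]
If $S$ is the graph of $f$ over a Borel set $G\subset U_\rho$, then
\[
\int_G\W(Df)+c_K\,e_S(U_\rho\setminus G)
\le\int_{U_\rho}\W(Dh)+O(\Err+\kappa),
\]
where $c_K>0$ and $c_K^{-1}\ll1$.
\end{prop}

\begin{proof}
Let $S_\rho$, $\Gamma_f$ and $\Gamma_h$ be the parts over $U_\rho$ of $S$ and
of the graphs of $f$ and $h$. The shears $s_f$, $s_h$ and their inverses are
$2$-Lipschitz. Apply Proposition~\ref{prop:deform} to $S^f$, with $L=2^nK$ and
$\epsilon=\kappa$. A cube which is heavy for $S^f$ is heavy for $\nu$, so
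$\M(S')+\M(\Delta)\ll\Err+\kappa$.

The map $s_h^{-1}\circ\Phi\circ s_f$ is a local deformation. It is the
identity off $U_\rho\times\R^k$, and its displacement is at most
$2+CK\ell\le10$. Therefore
\begin{equation}\label{eq:upper}
\M_g(S_\rho)\le\M_g(\Gamma_h)+O(\Err+\kappa).
\end{equation}
Also, $S_\rho-\Gamma_f=(s_f^{-1})_\#S'-\partial(s_f^{-1})_\#\Delta$. Let
$\vartheta(y)\in[0,1]$ be a fixed cutoff, equal to $1$ for $|y|\le1$ and to
$0$ for $|y|\ge2$. Since $\omega$ is closed and
$\partial\Gamma_f=\partial\Gamma_h$,
\[
S_\rho(\vartheta\omega)=\Gamma_f(\omega)+O(\Err+\kappa)
=\Gamma_h(\omega)+O(\Err+\kappa).
\]
Subtract this from \eqref{eq:upper}. Where $|y|\le2$ we may replace $g$ by
$g_0$, at a total cost $O(\kappa)$. We get
\[
\int\big(|\vec S|_g-\vartheta\,\omega(\vec S)\big)\,d\|S_\rho\|
\le\int_{U_\rho}\W(Dh)+O(\Err+\kappa).
\]
The part of the left side over $G$ is $\int_G\W(Df)+O(\kappa)$. Elsewhere the
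integrand is at least $c_K(1-\vec S_0)-O(\kappa)$. For $|y|\le2$ this follows
from \eqref{eq:tilt}, because $|\vec S|_{g_0}-\vartheta\omega(\vec S)$ is a
convex combination of $|\vec S|_{g_0}$ and $|\vec S|_{g_0}-\omega(\vec S)$.
For $|y|>2$ the integrand is at least $K^{-n/2}$.
\end{proof}

\section{Iterative inequality}

\begin{prop}\label{prop:decay}
Let $(S,g)$ have type $(K,\kappa)$, and suppose that $e_S(U_4)\le E$, where
$E>0$ is sufficiently small. Then there is a linear map $A$ with $|A|^2\ll E$
such that
\[
e_{S^A}(U_\tau)\ll\tau^{n+2}E+E^{1+1/(26n)}+\kappa,\qquad 0<\tau\le1/2.
\]
\end{prop}

\begin{proof}
Put $\gamma=E^{1/(13n)}$ and $\ell=\gamma^3$.

\emph{Lipschitz approximation.} Let $G$ be the set of $x\in U_3$ such that
$e_S(B(x,s))\le\gamma^2s^n$ for all $s\le1$, and let $Z=U_3\setminus G$. The
maximal inequality gives
\[
\mu_S(Z)\le|Z|+E\le C\gamma^{-2}E.
\]
The measure $\mu_S\rest G$ is absolutely continuous. By
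Lemma~\ref{lem:carrier}, the carrier $u$ satisfies the hypotheses of
Lemma~\ref{lem:lip} with $X=G$ and $t=C\gamma$. So $S$ is, over $G$, the graph
of a $C\gamma$-Lipschitz map $f$. After a vertical translation $f(0)=0$.
Moreover,
\[
\int_{U_3}|Df|^2\le Ce_S(G)+C\gamma^2|Z|\le CE .
\]

Among about $1/\ell$ disjoint rings we can find one, with $3/2\le\rho\le2$,
for which
\begin{equation}\label{eq:ring}
\mu_S(Z\cap R)+\int_R|Df|^2\le C\ell\gamma^{-2}E=C\gamma E .
\end{equation}
The measure $\nu$ of Proposition~\ref{prop:compare} is at most
$\mu_S\rest Z$. No cube is heavy, since $C\gamma^{13n-2}\le\ell^n$. The
function $v=u-f$ vanishes on more than half of $U_3$, and
$|Dv|(U_3)\le C\gamma^{-2}E$ by Lemma~\ref{lem:carrier} applied to $S^f$. The
Sobolev--Poincar\'e inequality with exponent $(n+1)/n$ gives
\[
|U_3\cap\{|v|>\ell\}|\le C(\gamma^{-5}E)^{(n+1)/n}\le C\gamma E .
\]
Hence $\Err\le C\gamma E$.

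\emph{The competitor.} Let $f_\ell$ be the mollification of $f$ with radius
$\ell$. On $U_2$,
\[
|Df_\ell|+|D^2f_\ell|\le C\ell^{-1-n/2}\sqrt E=C\gamma^{5n-3}\le C\gamma^2 .
\]
On $R'=U_{\rho-\ell}\setminus U_{\rho-3\ell}$, \eqref{eq:ring} gives
\begin{equation}\label{eq:ring2}
\int_{R'}\big(|Df_\ell|^2+\ell^{-2}|f-f_\ell|^2\big)\le C\gamma E .
\end{equation}
In $U'=U_{\rho-2\ell}$, let $h$ solve $\sum a^{ij}\partial_i\partial_jh=0$
with boundary values $f_\ell$. Multiples of $(\rho-2\ell)^2-|x|^2$ are
barriers for the components of $h-f_\ell$. Together with the maximum principle
for $Dh$, they give $|Dh|\ll\gamma^2$ in $U'$. Since $h$ minimizes
$\int q(Dh)$, we also have $\int_{U'}|Dh|^2\ll E$.

Outside $U'$ put $h=f_\ell+\eta(f-f_\ell)$, where $\eta=0$ on $U'$, $\eta=1$
off $U_{\rho-\ell}$, and $|D\eta|\le C/\ell$. Then $|Dh|\le C\gamma$
everywhere, and $\int_{U_\rho\setminus U'}|Dh|^2\le C\gamma E$.
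Proposition~\ref{prop:compare} and \eqref{eq:q} now yield
\begin{equation}\label{eq:energy}
\int_{G\cap U'}q(Df)+c_K\,e_S(Z\cap U')
\le\int_{U'}q(Dh)+O(\gamma E+\kappa).
\end{equation}

\emph{Closeness to $h$.} Write $q(\cdot,\cdot)$ for the bilinear form of $q$.
Let $\eta'$ vanish on $U_{\rho-3\ell}$ and equal $1$ off $U'$, with
$|D\eta'|\le C/\ell$. The function $f-h-\eta'(f-f_\ell)$ vanishes on
$\partial U'$. Testing the equation for $h$ with it, and using \eqref{eq:ring}
and \eqref{eq:ring2}, gives
\[
\int_{U'}q(Df,Dh)=\int_{U'}q(Dh)+O(\sqrt\gamma\,E).
\]
The part of the left side over $Z$ is
$O(\gamma\cdot\gamma^2\cdot\gamma^{-2}E)=O(\gamma E)$. Expanding $q(Df-Dh)$
and using \eqref{eq:energy}, we conclude that
\begin{equation}\label{eq:close}
\int_{G\cap U'}|Df-Dh|^2+e_S(Z\cap U')\ll\sqrt\gamma\,E+\kappa .
\end{equation}

\emph{The new plane.} Set $A=Dh(0)$. Interior estimates give $|A|^2\ll E$, and
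$|Dh-A|^2\ll\tau^2E$ on $U_\tau$. If $\xi$ is a unit $n$-vector with
$\xi_0\ge0$ and $\xi'=(s_A)_*\xi$, then $\xi'_0=\xi_0$ and
$|\xi'-\xi|\le C|A|$. Hence
\begin{equation}\label{eq:shear}
|\xi'|-\xi_0=\frac{|\xi'-\xi_0\e|^2}{|\xi'|+\xi_0}\le C(1-\xi_0)+C|A|^2 .
\end{equation}
Using this over $Z$, and the graph of $f$ over $G$, we find
\[
e_{S^A}(U_\tau)\le C\int_{G\cap U_\tau}|Df-A|^2
+Ce_S(Z\cap U')+C|A|^2\mu_S(Z).
\]
The last term is $O(\gamma^{-2}E^2)=O(\gamma E)$, and \eqref{eq:close}
completes the proof.
\end{proof}

We return to the sequence of Theorem~\ref{thm:local}, with limit $S$. The
carriers $u_j$ converge in $L^1$ to the carrier $u$ of $S$. Pass to a
subsequence such that the images of $\|S_j\|$ under
$(x,y)\mapsto(x,\vec S_j(x,y))$ converge weakly to a measure $V$ in the
variables $(x,\xi)$. Let $\mu$ and $e_A$ be the projections to $U_4$ of $V$
and of $(|(s_A)_*\xi|-\xi_0)V$. Then $\mu_{S_j}\to\mu$, and
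$e_{S_j^{A_j}}\to e_A$ whenever $A_j\to A$. The projection of $\xi_0V$ is
$\Leb$, and the entries of $Du$ are, up to sign, projections of components of
$\xi V$. Define
\[
\Exc(x,r,A)=r^{-n}e_A\big(\overline B(x,4r)\big).
\]

Let $\Lambda\ge2$. From now on $C$ may depend on $K_0$ as well, and $a\ll b$
means $a\le C\Lambda^Nb$. Suppose that $x\in U_2$, $|A|\le C\Lambda$ and
$\Exc(x,r,A)\ll1$, and that $r<1/2$ with $|\log r|^{-1}$ sufficiently small.
Restrict $S_j^A$ to $B(x,4r)$, translate $x$ to $0$, and dilate both factors
by $1/r$. Carry the metric along and multiply it by $r^{-2}$. We call the
result the \emph{normalization} at $(x,r,A)$. A distance $10$ in the new
coordinates is at most $C\Lambda r\le\min(\sqrt r,1/K_0)$ in the old ones. So,
for all large $j$, the normalization has type $(K,\kappa)$ with
\[
K\ll1,\qquad\kappa=C\Lambda^2|\log r|^{-3}.
\]
The estimates above therefore hold with the new meaning of $\ll$.

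\begin{prop}\label{prop:eps}
There is an $\epsilon_0>0$, with $\epsilon_0^{-1}\ll1$, such that the
following holds. If $x\in\overline U_1$, $r<1/2$, $|A|\le\Lambda$ and
\[
\Exc(x,r,A)+|\log r|^{-1}\le\epsilon_0,
\]
then $B(x,r)$ does not meet $\Sigma$.
\end{prop}

\begin{proof}
Fix $x'\in B(x,r)$. Put $r_i=\tau^ir/2$, with $\tau\le1/10$ to be chosen, and
let $\kappa_i$ be the value of $\kappa$ at radius $r_i$. Starting from
$A_0=A$, we define linear maps $A_i$ and put $E_i=\Exc(x',r_i,A_i)$. Note that
$E_0\le2^n\epsilon_0$.

Suppose that $|A_i-A|\le1$ and that $E=E_i+\kappa_i$ is sufficiently small.
Apply Proposition~\ref{prop:decay}, with $5\tau$ in place of $\tau$, to the
normalizations at $(x',r_i,A_i)$. Let $j\to\infty$ along a subsequence for
which the resulting linear maps converge. This gives $A_{i+1}$ with
\[
|A_{i+1}-A_i|^2\ll E,\qquad
E_{i+1}\ll\tau^2E+\tau^{-n}\big(E^{1+1/(26n)}+\kappa_i\big).
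\]
Fix first $\tau$, and then the bound on $E$, sufficiently small. We obtain
$E_{i+1}\le E_i/4+O(\kappa_i)$. As long as the construction continues, it
follows that
\[
|A_{i+1}-A_i|+\sqrt{E_{i+1}+\kappa_{i+1}}
\ll2^{-i}\sqrt{\epsilon_0}+(|\log r|+i)^{-3/2}.
\]
The sum over $i$ of the right side is at most $C\sqrt{\epsilon_0}$. So for
sufficiently small $\epsilon_0$ the construction never stops. The maps $A_i$
converge to a limit $A(x')$, and $\Exc(x',s,A(x'))\to0$ as $s\to0$, uniformly
in $x'$.

The identity in \eqref{eq:shear} and the Cauchy--Schwarz inequality now give
\[
s^{-n}\int_{\{(x'',\xi)\,:\,x''\in B(x',s)\}}
\big|\xi-\xi_0\,\xi(A(x'))\big|\,dV\longrightarrow0,
\]
again uniformly. Hence the measures $Du-A(x')\Leb$ and $\mu-|\xi(A(x'))|\Leb$
have total variation $o(s^n)$ on $B(x',s)$, uniformly in $x'$. Comparing
overlapping balls shows that $A(\cdot)$ is continuous. Therefore $u$ is $C^1$
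on $B(x,r)$, and $\mu=|\xi(Du)|\Leb$ there.

Since $\mu_S\le\mu$, Lemma~\ref{lem:carrier} shows that $S$ is the graph of
$u$ over this ball. In particular $\mu_S=\mu$ there, so no Euclidean mass is
lost. By Reshetnyak's continuity theorem \cite[Theorem~2.39]{AFP}, weak
convergence together with convergence of mass implies convergence of the
integrals of all bounded continuous functions of $(z,\vec S_j)$. Thus
$\|S_j\|_g\to\|S\|_g$ over the ball.
\end{proof}

\section{Size of the singular set}\label{sec:size}

It remains to find, at most points, a scale at which
Proposition~\ref{prop:eps} applies. Let $\Lambda\ge K_0$ be large, and put
\[
X=\{x\in\overline U_1:\mu(B(x,s))\le\Lambda s^n\text{ for all }s\le1\},
\qquad d=\dist(\cdot,X).
\]
The set $X$ is closed, and $|U_1\setminus X|\le C/\Lambda$. Since
$|Du|\le\mu$, Lemma~\ref{lem:lip} gives a $C\Lambda$-Lipschitz map $f$
associated with $u$ and $X$. For $0<\ell<1$, $x\in X$ and $s\le1/8$, define
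\[
a(x,s)=s^{-n}\mu\big(\overline B(x,4s)\cap\{d\ge\ell^2s\}\big),\qquad
b(x,s)=\min_{p\ \mathrm{affine}}s^{-n-2}\int_{B(x,4s)}|f-p|^2 .
\]
A point $x'$ contributes to $a(x,s)$ only if $d(x')/4\le s\le d(x')/\ell^2$.
So Fubini's theorem gives
\begin{equation}\label{eq:a}
\int_X\int_0^{1/8}a(x,s)\,\frac{ds}s\,dx\le C\log(4/\ell^2).
\end{equation}
The $L^2$ case of Dorronsoro's theorem \cite{Dor} (see also \cite{KM}) states
that
\begin{equation}\label{eq:b}
\int_{\R^n}\int_0^\infty b(x,s)\,\frac{ds}s\,dx\le C\int_{\R^n}|Df|^2,
\end{equation}
and here the right side is at most $C\Lambda^2$.

\begin{lem}\label{lem:goodscale}
One can choose $\ell$, with $\ell^{-1}\ll1$, such that the following holds. If
$x\in X$, $s\le1/8$, $|\log s|^{-1}\le\ell$, $a(x,s)\le\ell$ and
$b(x,s)\le\ell^3$, then $B(x,s/8)$ does not meet $\Sigma$.
\end{lem}

\begin{proof}
No constant in this proof depends on $\ell$. Let $p$ attain the minimum in
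$b(x,s)$, and let $A=Dp$. Then $|A|\le C\Lambda$. Take the normalization at
$(x,s,A)$, translated vertically so that the graph of $p$ becomes $\{y=0\}$.
The shear multiplies masses by at most $C\Lambda^n$, so we may take
$K=C\Lambda^{n+1}$ with $C$ large. We apply Proposition~\ref{prop:compare}
with both Lipschitz maps equal to zero and with $G$ empty. We claim that
$\Err\ll\ell$ for large $j$.

The last term of \eqref{eq:err} is $O(\ell)$. So is the first, for a suitable
$\rho\in[3/2,2]$ depending on $j$.

For the second term, consider in the original coordinates the closed cubes of
side $\ell s$ which meet $B(x,2s)$. A cube containing a point with
$d<\ell^2s$ lies in a ball of radius $C\ell s$ centered in $X$. Its measure
$\mu$ is at most $C\Lambda(\ell s)^n$, so it is not heavy for large $j$. The
union of the other cubes is compact and has measure $\mu$ at most
$a(x,s)s^n$. Hence $\nu(H)\ll\ell$ for large $j$.

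For the third term, cover $B(x,2s)\cap\{d<\ell^2s\}$ by boundedly overlapping
balls of radius $2\ell^2s$ centered in $X$. By Lemma~\ref{lem:lip}, the
integral of $|u-f|$ over this set is at most $C\Lambda\ell^2s^{n+1}$. The rest
of $B(x,2s)$ has volume at most $\ell s^n$, since $\Leb\le\mu$. With the bound
on $b$, Chebyshev's inequality gives
\[
|B(x,2s)\cap\{|u-p|>\ell s/2\}|\le C\Lambda\ell s^n .
\]
Since $u_j\to u$ in $L^1$, the third term is $O(\ell)$ for large $j$. This
proves the claim.

Letting $j\to\infty$ in Proposition~\ref{prop:compare}, we obtain
$e_A(B(x,s))\ll\ell s^n$, and so $\Exc(x,s/8,A)\ll\ell$. For sufficiently
small $\ell$, Proposition~\ref{prop:eps} applies, with $C\Lambda$ in place of
$\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $\ell$ as in Lemma~\ref{lem:goodscale}, and let $r$ be small, with
$|\log r|\ge2/\ell$. If $x\in X$ and $\dist(x,\Sigma)<r$, then the conclusion
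of that lemma fails for every $s\in[8r,\sqrt r\,]$. For all these $s$,
therefore, $a(x,s)/\ell+b(x,s)/\ell^3\ge1$. Integrate, and use \eqref{eq:a}
and \eqref{eq:b}. Adding the measure of $U_1\setminus X$ gives
\[
|\{x\in U_1:\dist(x,\Sigma)<r\}|\le\frac C\Lambda+\frac{C\Lambda^N}{|\log r|}.
\]
We may enlarge $N=N(n)$ so that also $2/\ell\le C\Lambda^N$. For small $r$ the
choice $\Lambda=|\log r|^{1/(N+1)}$ is then allowed, and it proves the
estimate with $\theta=1/(N+1)$. The remaining values of $r$ are covered by
increasing $C$.

Suppose that $g$ is smooth, and let $\varphi$ be smooth with compact support
in the regular set. By Reshetnyak's theorem, \eqref{eq:min} passes to the
limit for the maps $(x,y)\mapsto(x,y+t\varphi(x))$ with $t$ small. So $u$ is a
$C^1$ weak solution of the minimal surface system of $g$. Such solutions are
smooth by Morrey's theorem \cite{Morrey}.
\end{proof}

By Proposition~\ref{prop:reduction}, this completes the proof of
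Theorem~\ref{thm:main}. The local theorem has two further consequences. The
first concerns the problem of \cite{LO,MS}.

\begin{cor}\label{cor:dirichlet}
Let $\Omega\subset\R^n$ be a smooth bounded domain. Let $T$ be the weak limit
of the graphs of a uniformly bounded, area-minimizing sequence of Lipschitz
maps $\Omega\to\R^k$ with fixed boundary values. Alternatively, let $T$ have
bounded support and minimize mass among the Cartesian currents with its
boundary. Then $T$ is the graph of a real-analytic solution of the minimal
surface system outside a relatively closed set $\Sigma\subset\Omega$, which
satisfies \eqref{eq:main} on compact subsets of $\Omega$.
\end{cor}

\begin{proof}
Local deformations over balls in $\Omega$ preserve both classes of
competitors. So Theorem~\ref{thm:local} applies to a convergent subsequence,
with the Euclidean metric.
\end{proof}

\begin{cor}\label{cor:porous}
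For a convergent minimizing sequence $T_j$ in an invariant class, let $\mu$ be
the limit of $\pi_\#\|T_j\|_g$. For each $\Lambda$, the set
\[
\Sigma_\Lambda=\{x\in\Sigma:\mu(B(x,s))\le\Lambda s^n\text{ for all }s>0\}
\]
is uniformly porous, and so has Hausdorff dimension less than $n$.
\end{cor}

\begin{proof}
In a chart, dilate by $1/s$ about a point $x\in\Sigma_\Lambda$, with $s$
small. After finitely many terms are discarded, the hypotheses of
Theorem~\ref{thm:local} hold with $K_0$ independent of $x$ and $s$. Choose
$r_0$ with $C|\log r_0|^{-\theta}<|U_1|$. Then some ball of radius $r_0s$
centered in $B(x,s)$ misses $\Sigma$. This is uniform porosity, which implies
the bound on the dimension \cite[Ch.~11]{Mattila}.
\end{proof}

\section{Examples}

We prove Theorem~\ref{thm:examples} by calibration. The notation of this
section is independent of the preceding estimates. The base is a torus with
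coordinates $(x,z,z')$, where $x$ and $z$ are circle variables and
$z'\in T^{n-2}$. In wedge products, $dz'$ is the volume form of $T^{n-2}$.

Suppose that a closed continuous form of comass at most one calibrates a
rectifiable section. Then it calibrates every minimizer in the same homology
class. If all the calibrated planes over a point of the base are vertical,
that point is singular for every minimizer.

Let $\mathcal C\subset\R/\Z$ be the symmetric Cantor set in $[0,1]$ whose
$j$-th stage consists of $2^j$ intervals of length $2^{-j}(j+1)^{-2}$. It has
measure zero and Hausdorff dimension one, and its $r$-neighborhood has length
at least $c|\log r|^{-2}$. The $2^{j-1}$ gaps created at stage $j$ have length
comparable to $2^{-j}j^{-3}$.

\begin{proof}[Proof of Theorem~\ref{thm:examples}(a)]
Put $w(x)=|\log\dist(x,\mathcal C)|^{-3/2}$, with $w=0$ on $\mathcal C$. Then
$w^2$ is log-continuous, and
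\[
l:=\int_0^1\frac{dx}{w}\le C\sum_jj^{-3}j^{3/2}<\infty .
\]
Give the base the metric $dx^2+(1+w^2)\,dz^2+|dz'|^2$, and take its product
with the circle $\R/l\Z$, with coordinate $y$. The form
$(w\,dx+dy)\wedge dz\wedge dz'$ is closed, simple and of norm one. It
calibrates the graph of $y=\int_0^x1/w$, which is homologous to the smooth
section $y=lx$. Where $w=0$ the calibrated plane is vertical. Hence every
minimizer is singular over $\mathcal C\times T^{n-1}$.
\end{proof}

For the other two parts we prescribe the minimizer.

\begin{prop}\label{prop:sasaki}
Let $1\le m\le\infty$, and let $X$ be an orientation-preserving homeomorphism
of $\R/2\pi\Z$ of class $C^{m+2}$. There are a $C^m$ Sasaki metric on the
bundle $T^n\times T^4\to T^n$, and a homology class of smooth sections, for
which every mass-minimizing rectifiable section is singular wherever $x$ is a
critical value of $X$.
\end{prop}

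\begin{proof}
Use coordinates $(y,t)\in S^1\times T^3$ on the fiber, all circles being
$\R/2\pi\Z$. Put $\alpha(x)=(1,\cos x,\sin x)$ and
$\vartheta=dt+\alpha(x)\,dz$. For any positive definite $3\times3$ matrices
$G(y)$,
\[
g=dx^2+dz^2+|dz'|^2+\epsilon^{-2}dy^2+\langle G(y)\vartheta,\vartheta\rangle
\]
is the Sasaki metric of the connection $\vartheta$, whose structure group
$T^3$ acts on the fiber by isometries. We will choose $G$ and a small
$\epsilon$ so that $T_0=\{x=X(y),\ t=0\}$ is calibrated. This is a rectifiable
section, homologous to the smooth section $\{y=x,\ t=0\}$. Below, the
constants in $O(\cdot)$ depend only on $X$.

Let $w=x-X(y)$, taken in $[-\pi,\pi]$, and define
\[
s=y+\frac{\epsilon^2X'(y)}{1+\epsilon^2X'(y)^2}\,\sin w,\qquad
\eta=\sqrt{\epsilon^{-2}+X'(s)^2}\;ds .
\]
Where $w=0$ we have $ds=(dy+\epsilon^2X'dx)/(1+\epsilon^2X'^2)$, so there
$\eta$ is the unit covector dual to the direction
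$X'\partial_x+\partial_y$. At fixed $y$, the function $|\eta|^2-1$ and its
first two derivatives in $w$ are $O(\epsilon^2)$. Hence
\[
|\eta|^2=1+\beta(y)w+O(\epsilon^2w^2).
\]
The coefficient $\beta$ is a smooth function of $X'$ and $X''$, and does not
depend on $G$. It is of class $C^m$, with $\|\beta\|_{C^1}=O(\epsilon^2)$.

Define $p(y)\in\R^3$ by the identity
\[
p(y)\cdot\alpha(x)=\tfrac32-\tfrac12\cos(x-X(y))+\beta(y)\sin(x-X(y)).
\]
With $\bar\alpha=\alpha(X(y))$ we have $p\cdot\bar\alpha=1$. Let $\Pi(y)$ be
the orthogonal projection onto $p(y)^\perp$, and set
\[
G^{-1}=\bar\alpha\otimes\bar\alpha+\Pi .
\]
This matrix is positive definite and of class $C^m$, and $G\bar\alpha=p$. Now
put
\[
\lambda=2\,dz+p(s)\cdot dt
=\big(2-p(s)\cdot\alpha(x)\big)dz+p(s)\cdot\vartheta .
\]
Then $\eta\wedge\lambda$ is closed, $\eta$ is orthogonal to $\lambda$, and
$\lambda=g(\partial_z,\cdot)$ where $w=0$.

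Both $s-y$ and $\delta=X(s)-X(y)$ are $O(\epsilon^2|w|)$. Up to errors
$O(\epsilon^2w^2)$, the three terms of
\[
|\lambda|^2=\big(2-p(s)\cdot\alpha(x)\big)^2
+\big(p(s)\cdot\bar\alpha(y)\big)^2+|\Pi(y)p(s)|^2
\]
are $\cos^4(w/2)-2\beta\,(w-\delta)$, $1-2\beta\delta$ and $0$. The terms
linear in $w$ therefore cancel in the product with $|\eta|^2$, and
\[
|\eta|^2|\lambda|^2=1+\cos^4(w/2)+O(\epsilon^2w^2).
\]
For small $\epsilon$ this is at most $2$, with equality only where $w=0$.

Thus the closed simple form $2^{-1/2}\eta\wedge\lambda\wedge dz'$ has comass
at most one. The only planes it calibrates lie at points with $x=X(y)$, and
are spanned by $X'\partial_x+\partial_y$, $\partial_z$ and the directions of
$z'$. So it calibrates $T_0$. Since $X$ is injective, all the calibrated
planes over a critical value are vertical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(b) and (c)]
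Rescale $\mathcal C$ to lie in $\R/2\pi\Z$. Fix a smooth function which is
positive on $(0,1)$ and zero elsewhere. Let $X'$ vanish on $\mathcal C$. On
each gap created at stage $j$, let $X'$ be a rescaled copy of the fixed
function, with integral $c\,2^{-(m+3)j}$. Choose $c$ so that the total
integral is $2\pi$.

The $C^{m+1}$ norms of these copies are at most a constant times
$2^{-(m+3)j}(2^jj^3)^{m+2}$, which tends to zero. So $X$ is a homeomorphism of
class $C^{m+2}$. Its set of critical values $X(\mathcal C)$ is a self-similar
Cantor set with two pieces and ratio $2^{-(m+3)}$, and has dimension
$1/(m+3)$. Proposition~\ref{prop:sasaki} gives (b).

With integrals $c\,2^{-j^2}$ instead, $X$ is of class $C^\infty$ and has
uncountably many critical values. Then $\Sigma$ contains uncountably many
disjoint copies of $T^{n-1}$, which gives (c).
\end{proof}

\end{document}
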